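\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[Topological radicals and bounded semigroups]{Topological radicals,
joint quasinilpotence and bounded semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Shulman and Turovskii on
the radicals defined by the joint spectral radii of finite, precompact and
bounded subsets of a normed algebra. It treats the three cases together and
does not use subharmonic functions. We also derive their theorem on the tensor
radical directly from the properties of the Jacobson radical.
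\end{abstract}
\maketitle

\section{\label{S1}Introduction}

Passing from a Banach algebra to its quotient by the Jacobson radical does not
change spectral radii. One may look for an ideal that plays the same role for
the joint spectral radius $\rho$ of G.-C. Rota and W. G. Strang \cite{RS60}.
The natural candidate consists of the elements that can be adjoined to any set
without changing its radius. According as the sets are finite, precompact or
bounded, this gives three subsets $R_f(A)$, $R_c(A)$ and $R_b(A)$ of a normed
algebra $A$. It is not obvious that they are even closed under addition.

V. S. Shulman and Yu. V. Turovskii \cite{ST05} studied these subsets within
the theory of topological radicals founded by P. G. Dixon \cite{D97}. They
showed that all three are closed ideals. Their central result
\cite[Theorem 4.25]{ST05} says that $R_c$ is a hereditary topological radical
on the class of all normed algebras, that $R_b$ satisfies all the axioms of
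such a radical except semisimplicity of the quotient, and that $R_f$ satisfies
all except those on passing to ideals. The proof goes through some twenty
auxiliary statements. It repeatedly combines the subharmonicity of $\rho$
\cite[Theorem 3.5]{ST00} with Liouville's theorem for subharmonic functions.
It also needs the description of precompact sets by null sequences and a
decomposition of precompact sets modulo an ideal \cite[Lemma 6.9]{ST00}. The
later accounts \cite{ST08,ST12,KST20}, where $R_c$ is applied to formulas of
Berger--Wang type, take the result from \cite{ST05}, and we know of no other
proof.

Section \ref{S2} proves this theorem in full (Theorem \ref{main}) without
those tools, starting from the definition of $\rho$. There are two main steps.
Lemma \ref{test} shows that membership in the radical can be tested on sets of
small \textit{norm}; division with remainder does here the work of Liouville's
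theorem. Lemma \ref{absorb} is one estimate for the closed ideal
\textit{generated} by the radical. It shows at the same time that the radical
is a subspace, an ideal, closed, and negligible in the calculation of $\rho$.
The section ends with an example showing that the axioms left out for $R_f$
do fail.

Several ingredients are borrowed. The link between $\rho$ and bounded
semigroups goes back to \cite{RS60}. In bornological algebras it serves as the
definition of $\rho$, see R. Meyer \cite[Section 6.1]{M04}, and Meyer's result
on extensions of analytically nilpotent algebras \cite[Section 3.1.2]{M99} is
a relative of Theorem \ref{ideal}. The cutting of words and the squaring used
in Lemma \ref{test} occur in \cite[Theorems 4.15 and 4.20]{ST05}. Averaging
and the passage to powers occur in \cite[Lemma 4.8 and Theorem 4.18]{ST05}.

Section \ref{S3}, which is independent of Section \ref{S2}, concerns the other
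radical constructed in \cite{ST05}, the tensor radical $\Rad^t$. We obtain its
properties \cite[Theorem 3.10]{ST05} without analysing ideals and quotients of
general projective tensor products.

\subsection{Preliminaries}

Algebras are complex, and a normed algebra need not be complete or unital.
Ideals are two-sided and need not be closed. We write $A^1=A\oplus\mathbb{C}$
for $A$ with a new unit adjoined, and $a/I$, $M/I$ for the images of an
element and of a set in the quotient by a closed ideal $I$.

Let $\mathcal{A}$ be the class $(NA)$ of normed algebras or the class $(BA)$
of Banach algebras, and let $R$ assign a closed ideal $R(A)$ to each
$A\in\mathcal{A}$. We number the axioms as in \cite{ST05}.

\begin{itemize}
\item[($1^\circ$)] $R(R(A))=R(A)$.
\item[($2^\circ$)] $R(A/R(A))=0$.
\item[($3^\circ$)] Topological isomorphisms $A\to B$ carry $R(A)$ onto $R(B)$.
\item[($4^\circ$)] $R(A)/I\subset R(A/I)$ whenever $I$ is a closed ideal of $A$.
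\item[($5^\circ$)] $R(I)$ is an ideal of $A$ lying in $R(A)$ whenever
$I\in\mathcal{A}$ is an ideal of $A$.
\item[($6^\circ$)] $R(I)=I\cap R(A)$ whenever $I\in\mathcal{A}$ is an ideal of $A$.
\end{itemize}

The first five define a \textit{topological radical} (TR); dropping
($2^\circ$) gives an \textit{under topological radical} (UTR). Either is
\textit{hereditary} if ($6^\circ$) holds, and HTR stands for hereditary TR.
Note that ($6^\circ$) implies ($1^\circ$) and ($5^\circ$).

Sums and products of sets are taken elementwise. For a bounded set $M$, put
\[
\|M\|=\sup_{x\in M}\|x\|,\qquad \rho(M)=\lim_{n\to\infty}\|M^n\|^{1/n};
\]
the limit exists by submultiplicativity. Directly from the definition, $\rho$
is monotone, does not increase under continuous homomorphisms, and satisfies
$\rho(M)\leqslant\|M\|$, $\rho(\lambda M)=|\lambda|\rho(M)$ and
$\rho(M^n)=\rho(M)^n$.

Let $\Sg(M)=\{1\}\cup M\cup M^2\cup\cdots$, and let $\langle M\rangle$ be the
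closed absolutely convex hull of $\Sg(M)$ in $A^1$. This hull has the same
norm as $\Sg(M)$, and it is a semigroup because multiplication is bilinear and
continuous. Therefore
\begin{equation}\label{basic}
\rho(M)<1\ \Longrightarrow\ \langle M\rangle\text{ is bounded}\
\Longrightarrow\ \rho(N)\leqslant1\text{ for all }N\subset\langle M\rangle.
\end{equation}

\section{\label{S2}Radicals defined by the joint spectral radius}

Throughout this section $A$ is a normed algebra and $\ast$ is one of the
letters $f,c,b$. Let $\M_f(A)$, $\M_c(A)$ and $\M_b(A)$ consist of the nonempty
finite, precompact (that is, totally bounded) and bounded subsets of $A$.
Following \cite{ST05}, define
\[
R_\ast(A)=\{a\in A:\rho(\{a\}\cup M)=\rho(M)\text{ for all }M\in\M_\ast(A)\}.
\]
This set contains $0$. It is stable under multiplication by scalars, since
$\rho(\{\lambda a\}\cup M)=|\lambda|\rho(\{a\}\cup\lambda^{-1}M)$ for
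$\lambda\neq0$.

\subsection{Elements of $R_\ast$}

\begin{lemma}\label{test}
The following properties of $a\in A$ are equivalent.
\begin{itemize}
\item[(i)] $a\in R_\ast(A)$.
\item[(ii)] $\langle\{ta\}\cup N\rangle$ is bounded for all $t>0$ and all
$N\in\M_\ast(A)$ with $\|N\|<1$.
\item[(iii)] $\rho(a\Sg(M))=0$ for all $M\in\M_\ast(A)$ with $\rho(M)<1$.
\end{itemize}
If $\ast\in\{c,b\}$ and $I$ is any ideal of $A$ containing $a$, they are also
equivalent to
\begin{itemize}
\item[(iv)] $\rho(aN)=0$ for all $N\in\M_\ast(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii) We have $\rho(\{ta\}\cup N)=\rho(N)<1$, so \eqref{basic}
applies.

(ii)$\Rightarrow$(iii) Choose $n$ with $\|M^n\|<1$, and then
$\varepsilon\in(0,1)$ so small that
\[
N=M^n\cup\varepsilon(M\cup\cdots\cup M^{n-1})\in\M_\ast(A)
\]
has norm less than $1$. Since $\varepsilon M^{j+kn}=(\varepsilon M^j)(M^n)^k$
for $0\leqslant j<n$ and $k\geqslant0$, we have
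$\varepsilon\Sg(M)\subset\langle N\rangle$. Hence
$t\varepsilon a\Sg(M)\subset\langle\{ta\}\cup N\rangle$, and \eqref{basic}
gives $t\varepsilon\rho(a\Sg(M))\leqslant1$ for every $t>0$.

(iii)$\Rightarrow$(i) Let $M\in\M_\ast(A)$, $r>\rho(M)$ and $S=\Sg(r^{-1}M)$.
Cutting a word in front of each occurrence of $a$, we see that
\[
\Sg\bigl(r^{-1}(\{a\}\cup M)\bigr)=S\cdot\Sg(r^{-1}aS).
\]
Both factors on the right are bounded, because $\rho(r^{-1}M)<1$ and
$\rho(aS)=0$. So $\rho(\{a\}\cup M)\leqslant r$, and we let $r$ decrease to
$\rho(M)$.

(iii)$\Rightarrow$(iv) Rescale $N$ so that $\|N\|<1$, and use
$aN\subset a\Sg(N)$.

(iv)$\Rightarrow$(iii) As $\|M^n\|\to0$, the set $S=\Sg(M)$ is bounded, and it
is precompact if $M$ is. Thus $SaS\in\M_\ast(I)$, and
$\rho(aS)^2=\rho(a\cdot SaS)=0$.
\end{proof}

\subsection{The ideal generated by $R_\ast$}

\begin{lemma}\label{absorb}
Let $J$ be the closure of the ideal $J_0$ generated by $R_\ast(A)$. Suppose
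that $K,N\in\M_\ast(A)$, $K$ is precompact, $\|K/J\|<1/2$ and $\|N\|<1$. Then
$\langle K\cup N\rangle$ is bounded.
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $r=2\|K/J\|+2\delta<1$. Take a finite $\delta$-net in $2K$
and replace each of its points by an element of $J_0$ at distance less than
$r-\delta$. This gives a finite set $F\subset J_0$ such that
\[
2K\subset F+L,\quad\text{where }
L=\{x\in2K-F:\|x\|\leqslant r\}\in\M_\ast(A).
\]
Each element of $F$ is a finite sum of products $xay$ with $a\in R_\ast(A)$
and $x,y\in A\cup\{1\}$. Moving scalars into the middle factors, we write it
as an \textit{average} of such products in which all outer factors other than
$1$ have norm less than $1$. Hence $F\subset\langle P\cup Q\rangle$ for some
finite sets $P\subset R_\ast(A)$ and $Q\subset A$ with $\|Q\|<1$.

Put $E=P\cup Q\cup L\cup N$. By the definition of $R_\ast(A)$, the points of
$P$ can be discarded one at a time, so
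\[
\rho(E)=\rho(Q\cup L\cup N)\leqslant\|Q\cup L\cup N\|<1.
\]
Thus $\langle E\rangle$ is bounded. It contains $N$ and
$K\subset\frac12(F+L)$, and therefore contains $\langle K\cup N\rangle$.
\end{proof}

\begin{theorem}\label{ideal}
The set $R_\ast(A)$ is a closed ideal, and $\rho(K)=\rho(K/R_\ast(A))$ for
every precompact $K\in\M_\ast(A)$.
\end{theorem}

\begin{proof}
Let $J$ be as in Lemma \ref{absorb}. Taking $K=\{ta\}$ there, we see that
every $a\in J$ satisfies condition (ii) of Lemma \ref{test}. So $R_\ast(A)=J$.

Now take $N=\{0\}$. By \eqref{basic} and homogeneity, Lemma \ref{absorb} gives
$\rho(K)\leqslant2\|K/J\|$ for every precompact $K\in\M_\ast(A)$. For $K^n$ in
place of $K$ this reads $\rho(K)^n\leqslant2\|(K/J)^n\|$. Taking $n$th roots
and letting $n\to\infty$, we get $\rho(K)\leqslant\rho(K/J)\leqslant\rho(K)$.
\end{proof}

\subsection{The axioms for $R_f$, $R_c$ and $R_b$}

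For ($4^\circ$) we need a standard fact about quotient norms. We include its
proof because $A$ may be incomplete.

\begin{lemma}\label{lift}
Let $I$ be a closed ideal of $A$. Every $M\in\M_\ast(A/I)$ with $\|M\|<1$ lies
in the closure of $N/I$ for some $N\in\M_\ast(A)$ with $\|N\|<1$.
\end{lemma}

\begin{proof}
Choose $\varepsilon_k>0$ with $\varepsilon_0>\|M\|$ and
$\sum_{k\geqslant0}\varepsilon_k<1$. If $\ast\in\{f,b\}$, lift each point of
$M$ to an element of norm less than $\varepsilon_0$.

If $\ast=c$, put $F_0=\{0\}$ and choose finite sets $F_1,F_2,\ldots\subset M$
so that every point of $M$ is at distance less than $\varepsilon_k$ from
$F_k$. Starting with $N_0=\{0\}$, lift $F_{k+1}$ to a finite set $N_{k+1}$
whose points are within $\varepsilon_k$ of $N_k$. Then $N=\bigcup_kN_k$ lies
within $\sum_{j\geqslant k}\varepsilon_j$ of $N_0\cup\cdots\cup N_k$ for every
$k\geqslant0$. So $N$ is precompact, $\|N\|<1$, and $N/I$ contains all the
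$F_k$.
\end{proof}

We can now read off the theorem of Shulman and Turovskii.

\begin{theorem}[{\cite[Theorem 4.25]{ST05}}]\label{main}
On the class of all normed algebras,
\begin{itemize}
\item[(i)] $R_c$ is an HTR;
\item[(ii)] $R_b$ is a hereditary UTR;
\item[(iii)] $R_f$ obeys the axioms $(1^\circ)$--$(4^\circ)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{ideal}, $J=R_\ast(A)$ is a closed ideal. Axiom ($1^\circ$)
holds because $\M_\ast(J)\subset\M_\ast(A)$, and ($3^\circ$) because
topological isomorphisms preserve $\rho$ and $\M_\ast$.

For ($4^\circ$), let $a\in J$ and $t>0$, and let $I$, $M$, $N$ be as in Lemma
\ref{lift}. The semigroup $\Sg(\{ta/I\}\cup M)$ lies in the closure of the
image of the bounded semigroup $\Sg(\{ta\}\cup N)$. Hence $a/I$ satisfies
condition (ii) of Lemma \ref{test} in $A/I$.

For ($2^\circ$), let $\ast\in\{f,c\}$ and $a/J\in R_\ast(A/J)$. Every
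$M\in\M_\ast(A)$ is precompact, so Theorem \ref{ideal} gives
\[
\rho(\{a\}\cup M)=\rho(\{a/J\}\cup M/J)=\rho(M/J)=\rho(M).
\]
Thus $a\in J$.

For ($6^\circ$), let $\ast\in\{c,b\}$ and let $a$ belong to an ideal $I$. By
Lemma \ref{test}, applied to the algebras $A$ and $I$, each of the statements
$a\in R_\ast(A)$ and $a\in R_\ast(I)$ is equivalent to the same condition (iv).
\end{proof}

The usual description of $R_c(A)$ has been obtained along the way. All its
precompact subsets have radius zero by Theorem \ref{ideal}, and it contains
every ideal with this property by Lemma \ref{test}(iv).

\subsection{An example for $R_f$}

Whether $R_f$ is a TR on $(NA)$ is not decided in \cite{ST05}. The example
below, which plays no part in the proof above, shows that it is not. Making an
ideal locally nilpotent by means of long runs of one letter is a familiar
device of ring theory; compare \cite{Z79}.

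\begin{proposition}
Axiom $(5^\circ)$ fails for $R_f$ on $(NA)$.
\end{proposition}

\begin{proof}
Write the shift $e_n\mapsto e_{n+1}$ $(n\geqslant1)$ on $l^2$ as $a+x$, where
$ae_n=e_{n+1}$ if $n$ is squarefree and $ae_n=0$ otherwise. Let $A$ be the
linear span of the nonempty words in $a$ and $x$, with the operator norm, and
let $I$ be the ideal spanned by the words containing $a$. A word of length $m$
sends $e_n$ to $e_{n+m}$ if, read from the right, it records which of
$n,\ldots,n+m-1$ are squarefree. Otherwise it sends $e_n$ to $0$.

Fix $k$. By the Chinese remainder theorem, runs of $2k$ consecutive
non-squarefree integers recur periodically. So every sufficiently long nonzero
word contains $x^{2k}$. But a product of words of length at most $k$, each
containing $a$, does not contain $x^{2k}$. Hence every finite subset of $I$
has a power equal to $\{0\}$, and $R_f(I)=I$.

Since $\sum_{d\geqslant2}d^{-2}<2/3$, at least a third of the numbers
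$1,\ldots,m$ are squarefree. Therefore $\|\{8a,x\}^m\|\geqslant2^m$ and
$\rho(\{8a,x\})\geqslant2>\rho(\{x\})$. So
$8a\in R_f(I)\setminus R_f(A)$.
\end{proof}

This algebra is incomplete, so it does not answer the question of \cite{ST05}
whether $R_f=R_c$ on $(BA)$.

\section{\label{S3}The tensor radical}

In this section all algebras are Banach algebras. We use the following
standard properties of the Jacobson radical $\Rad$ (see \cite{BD73}). It is an
HTR on $(BA)$ and is unchanged when the multiplication is reversed. Its
elements are quasinilpotent, and $u\in\Rad(A)$ iff $uv$ is quasinilpotent for
all $v\in A$. If $I\subset\Rad(A)$ is a closed ideal, then $\Rad(A)$ is the
preimage of $\Rad(A/I)$.

With $\pt$ denoting the projective tensor product, one defines \cite{ST05}
\[
\Rad^t(A)=\{a\in A:a\otimes B\subset\Rad(A\pt B)\text{ for all }B\in(BA)\}.
\]

\subsection{Reduction to a semigroup algebra}

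Let $G$ be the free monoid on $w_1,w_2,\ldots$, and let
$L(A)=l^1(G,A)=A\pt l^1(G)$ be the algebra of series $\sum_{g\in G}a_gg$ with
norm $\sum\|a_g\|<\infty$. We regard $A$ as the closed subalgebra of constant
series. The next lemma and its argument come from \cite[Theorem 3.9]{ST05}.

\begin{lemma}\label{free}
$\Rad^t(A)=A\cap\Rad(L(A))$.
\end{lemma}

\begin{proof}
For the inclusion $\subset$, take $B=l^1(G)$. Conversely, let
$a\in A\cap\Rad(L(A))$, let $b\in B$ with $\|b\|\leqslant1$, and let
$T\in A\pt B$. Write $T=\sum a_k\otimes b_k$ with $\sum\|a_k\|<\infty$ and
$\|b_k\|\leqslant1$, and put $u=\sum a_kw_k\in L(A)$. Then
\[
\|((a\otimes b)T)^n\|\leqslant
\sum_{k_1,\ldots,k_n}\|aa_{k_1}\cdots aa_{k_n}\|=\|(au)^n\|.
\]
As $au$ is quasinilpotent, so is $(a\otimes b)T$. Hence
$a\otimes b\in\Rad(A\pt B)$.
\end{proof}

\subsection{The axioms for $\Rad^t$}

A TR $R$ on $(BA)$ is \textit{symmetric} if reversing the multiplication does
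not change it, and \textit{tensor} if $R(A)\otimes B\subset R(A\pt B)$ for all
$A$ and $B$. It is \textit{uniform} if $R(A)=A$ implies $R(C)=C$ for all
closed subalgebras $C$ of $A$.

\begin{theorem}[{\cite[Theorem 3.10]{ST05}}]
On the class of Banach algebras, $\Rad^t$ is an HTR, and it is uniform, tensor
and symmetric.
\end{theorem}

\begin{proof}
By Lemma \ref{free}, $J=\Rad^t(A)$ is a closed ideal and ($3^\circ$) holds.
For a closed ideal $I$ of $A$, one sees coefficientwise that $L(I)$ is a
closed ideal of $L(A)$ and that $L(A)/L(I)=L(A/I)$. So Lemma \ref{free}
transfers ($4^\circ$) and ($6^\circ$) from $\Rad$ to $\Rad^t$.

By the definition of $J$, we have $ag\in\Rad(L(A))$ for all $a\in J$ and
$g\in G$. Thus
\begin{equation}\label{LJ}
L(J)\subset\Rad(L(A)).
\end{equation}
It follows that $\Rad(L(A))$ is the preimage of $\Rad(L(A/J))$. By Lemma
\ref{free}, $a/J\in\Rad^t(A/J)$ then forces $a\in J$, which is ($2^\circ$).

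If $J=A$, then \eqref{LJ} shows that $L(A)$ consists of quasinilpotent
elements. The same holds for $L(C)\subset L(A)$ when $C$ is a closed
subalgebra of $A$, so $\Rad^t(C)=C$. Finally, the tensor property and symmetry
follow from the definition of $\Rad^t$ and the identities
$(A\pt B)\pt C=A\pt(B\pt C)$ and
$(A\pt B)^{\mathrm{op}}=A^{\mathrm{op}}\pt B^{\mathrm{op}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD73}F. F. Bonsall and J. Duncan, Complete normed algebras,
Springer-Verlag, Berlin, 1973.

\bibitem{D97}P. G. Dixon, Topologically irreducible representations and
radicals in Banach algebras, \textit{Proc. London Math. Soc.} (3) \textbf{74}
(1997), 174--200.

\bibitem{KST20}E. Kissin, V. S. Shulman and Yu. V. Turovskii, From Lomonosov
Lemma to radical approach in joint spectral radius theory, arXiv:2005.02743.

\bibitem{M99}R. Meyer, Analytic cyclic cohomology, arXiv:math/9906205.

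\bibitem{M04}R. Meyer, Bornological versus topological analysis in metrizable
spaces, arXiv:math/0310225.

\bibitem{RS60}G.-C. Rota and W. G. Strang, A note on the joint spectral
radius, \textit{Indag. Math.} \textbf{22} (1960), 379--381.

\bibitem{ST00}V. S. Shulman and Yu. V. Turovskii, Joint spectral radius,
operator semigroups and a problem of W. Wojty\'{n}ski, \textit{J. Funct.
Anal.} \textbf{177} (2000), 383--441.

\bibitem{ST05}V. S. Shulman and Yu. V. Turovskii, Topological radicals, I.
Basic properties, tensor products and joint quasinilpotence, \textit{Banach
Center Publ.} \textbf{67} (2005), 293--333; arXiv:1208.4573.

\bibitem{ST08}V. S. Shulman and Yu. V. Turovskii, Application of topological
radicals to calculation of joint spectral radii, arXiv:0805.0209.

\bibitem{ST12}Yu. V. Turovskii and V. S. Shulman, Topological radicals and
joint spectral radius, \textit{Funktsional. Anal. i Prilozhen.} \textbf{46}
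(4) (2012), 61--82; arXiv:1208.4592.

\bibitem{Z79}E. I. Zel'manov, An example of a finitely generated primary ring,
\textit{Sibirsk. Mat. Zh.} \textbf{20} (2) (1979), 423.

\end{thebibliography}
\end{document}
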